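# The exact mass spectrum of the Choquard–Liouville equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gluck proved that blow-up masses for $-\Delta u=V I_\mu[e^{\lambda u}\chi_\Omega]e^{\lambda u}$, $\lambda=1-\mu/4$, lie in $8\pi\mathbb N$ when $\int_\Omega e^u$ is bounded. We assume only a local energy bound and show that the set of possible masses is exactly $\bigcup_{N\ge1}[8\pi N,8\pi N/\lambda]$. An identity expresses the deviation from $8\pi N$ through the long-range interaction. It gives quantization under weaker hypotheses. We also prove the sharp $\sup+\inf$ inequality with no integral bound and with the optimal modulus of continuity, a simple blow-up theorem, and a degree formula for the Dirichlet problem.

## 1. Introduction

Fix $\mu\in(0,2)$ and put
$$\lambda=1-\frac\mu4\in\Big(\frac12,1\Big),\qquad \kappa=\frac{1-\lambda}{\lambda},\qquad I_\mu w=|\cdot|^{-\mu}*w .$$
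Let $\omega\subset\Omega\subset\mathbb R^2$ be domains, possibly unbounded. For measurable $u:\Omega\to\mathbb R$ and $0\le V\in L^\infty_{\rm loc}(\omega)$, write
$$w=e^{\lambda u}\chi_\Omega,\qquad W=I_\mu w,\qquad g=Ww,\qquad f=Vg .$$
We call $u$ a *solution* if $u,g\in L^1_{\rm loc}(\omega)$ and
$$-\Delta u=V\,I_\mu[e^{\lambda u}\chi_\Omega]\,e^{\lambda u}\quad\text{in }\mathcal D'(\omega).\tag{1.1}$$
The *interaction* of two sets is
$$\Pi(A,A')=\int_A\int_{A'}\frac{w(x)w(y)}{|x-y|^\mu}\,dy\,dx .$$
We also regard $\Pi$ as a symmetric measure on pairs. Note that $\Pi(A,\mathbb R^2)=\int_Ag$. For sequences, these objects and $\Omega$ carry an index $k$.

### Previous results

For $-\Delta u=Ve^u$, concentration-compactness is due to Brezis–Merle [BM] and quantization to Li–Shafrir [LS]. Multiple bubbles at one point were constructed by X. Chen [Ch]. The sharp $\sup+\inf$ inequality is due to Brezis–Li–Shafrir [BLS] for Lipschitz $V$, and to Chen–Lin [CL1] for a logarithmic modulus of continuity. Simple blow-up is due to Li [Li], and the degree formula to Chen–Lin [CL2]. For the $n$-Laplacian see [EL1, EL2].

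For (1.1), the best results I know are those of Gluck [G]. They concern bounded domains and assume
$$\sup_k\int_\Omega e^{u_k}<\infty .\tag{G}$$
Besides a concentration-compactness alternative, he proves:

* if $V_k\to V$ in $C(\overline\omega)$, every blow-up mass lies in $8\pi\mathbb N$ [G, Theorem 1.3];
* for equicontinuous coefficients between two positive constants, $\max_Ku+C_1\inf_\omega u\le C$ for each $C_1>1$, where $C$ depends on the bound in (G) [G, Theorem 1.2].

Since then, Battaglia–Luo [BL] have constructed Dirichlet solutions with $m$ separate peaks and mass close to $8\pi m$, assuming $\mu>1/2$ when $m\ge2$.

### New results

We replace (G) by the local energy bound
$$\sup_k\int_Kg_k<\infty\quad\text{for every compact }K\subset\omega .\tag{E}$$
When $V_k\to V>0$ locally uniformly, (E) says only that the measures $f_k$ are locally bounded. This is necessary for them to have a weak limit. We sometimes add the tail bound
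$$\sup_k\int_{\Omega_k}\frac{e^{\lambda u_k(y)}}{(1+|y|)^{\mu}}\,dy<\infty .\tag{T}$$

**Theorem 1 (main theorem).** *Let $u_k$ be solutions satisfying (E), with $V_k\to V\in C(\omega)$ locally uniformly. Along a subsequence, one of the following holds.*

*(I) The $g_k$ are locally uniformly bounded in $\omega$, and $u_k$ either is locally uniformly bounded or tends to $-\infty$ locally uniformly.*

*(II) There is a nonempty locally finite set $S\subset\omega$, with $V>0$ on $S$, such that $f_k\rightharpoonup\sum_{a\in S}\alpha_a\boldsymbol\delta_a$. Moreover $g_k\to0$ and $u_k\to-\infty$ locally uniformly in $\omega\setminus S$.*

*In case (II), the following hold for each $a\in S$ and all small $\rho>0$.*

*(a) There are $N\ge1$ bubbles, with centres $x_k^j\to a$ and scales $\delta_k^j\to0$, such that $|x_k^i-x_k^j|/(\delta_k^i+\delta_k^j)\to\infty$ for $i\ne j$ and, for some $\gamma\in(0,1)$,*
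$$g_k(x)\le C\sum_{j=1}^N\frac{(\delta_k^j)^\gamma}{(\delta_k^j+|x-x_k^j|)^{2+\gamma}}\quad\text{in }B_\rho(a).\tag{1.2}$$
*Their masses $\beta_j=\lim_{R\to\infty}\lim_k\int_{B_{R\delta_k^j}(x_k^j)}f_k$ lie in $[8\pi,8\pi/\lambda]$.*

*(b) The limit $\ell_a=V(a)\lim_k\Pi_k(B_\rho(a),B_\rho(a)^c)$ exists, is independent of $\rho$, and*
$$\alpha_a=\sum_{j=1}^N\beta_j,\qquad \sum_{j=1}^N\beta_j(\beta_j-8\pi)=8\pi\kappa\,\ell_a .\tag{1.3}$$
*In particular, $\alpha_a=8\pi N$ if and only if $\ell_a=0$.*

*(c) If (T) holds, then $\alpha_a=8\pi N$ and $u_k(x_k^j)=-2\log\delta_k^j+O(1)$.*

Condition (G) implies (E) by the Hardy–Littlewood–Sobolev inequality, and (T) by Hölder's inequality. So Theorem 1 contains Gluck's quantization theorem. The next result shows that every mass it allows occurs.

**Theorem 2 (sharpness).** *Let $\omega=B_1$, $\Omega=B_2$, $N\ge1$ and $\alpha\in[8\pi N,8\pi N/\lambda]$. In each case below there are solutions with $\int_{B_1}g_k$ bounded, $f_k\rightharpoonup\alpha\boldsymbol\delta_0$, and $u_k(x_k)\to\infty$ for some $x_k\to0$.*

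*(a) If $N=1$, one can take $V_k\equiv1$.*

*(b) For any $N$, one can take $V_k\to1$ in $C(\overline B_1)$ with $\operatorname{osc}_{\partial B_{1/2}}u_k$ bounded. If $\alpha<8\pi N/\lambda$, then $\int_{B_1}e^{u_k}$ is bounded as well. If $\alpha=8\pi N$, all this can also be achieved with $\Omega=B_1$.*

Thus (T) cannot be dropped from Theorem 1(c), even for constant coefficients. In (G), $\Omega$ cannot be replaced by $\omega$. Under (G), every multiple of $8\pi$ occurs.

A *modulus* is a continuous, concave, nondecreasing function $\varpi\not\equiv0$ on $[0,\infty)$ with $\varpi(0)=0$.

**Theorem 3 (sharp $\sup+\inf$).** *Let $K\subset\omega$ be compact and nonempty, let $0<b_0<b$, and let $\varpi$ be a modulus. Consider all solutions, for all $\Omega\supset\omega$, with $b_0\le V\le b$ and $|V(x)-V(y)|\le\varpi(|x-y|)$. There is $C=C(\mu,b_0,b,\varpi,K,\omega)$ such that, whenever $M=\max_Ku\ge0$,*
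$$M+\inf_\omega u\le C\big(1+M\,\varpi(e^{-M/4})\big).\tag{1.4}$$
*The quantity $\max_Ku+\inf_\omega u$ is bounded above on this class if and only if $\varpi(t)=O(1/|\log t|)$ as $t\to0$.*

No integral bound is assumed. Applied on small balls, (1.4) also gives [G, Theorem 1.2] without (G).

**Theorem 4 (simple blow-up).** *In case (II), suppose that $\overline B_\rho(a)\subset\omega$ meets $S$ only at $a$, that $\operatorname{osc}_{\partial B_\rho(a)}u_k\le C$, and that the $V_k$ are uniformly Lipschitz on $B_\rho(a)$. Then $N=1$. If (T) also holds, then $\alpha_a=8\pi$ and, with $(x_k,\delta_k)=(x_k^1,\delta_k^1)$,*
$$\Big|u_k(x)-\log\frac{\delta_k^2}{(\delta_k^2+|x-x_k|^2)^2}\Big|\le C\quad\text{in }B_\rho(a).$$

By Theorem 2(b), uniform convergence of $V_k$ cannot replace the Lipschitz bound.

**Theorem 5 (degree).** *Let $\Omega$ be smooth and bounded, let $h>0$ be Lipschitz on $\overline\Omega$, and let $8\pi n<\Lambda<8\pi(n+1)$ with $n\ge0$ an integer. The solutions $v\in C(\overline\Omega)$ of*
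$$-\Delta v=\Lambda\frac{h\,I_\mu[e^{\lambda v}\chi_\Omega]e^{\lambda v}}{\int_\Omega h\,I_\mu[e^{\lambda v}\chi_\Omega]e^{\lambda v}}\ \text{ in }\Omega,\qquad v=0\ \text{ on }\partial\Omega,$$
*are uniformly bounded. Their total Leray–Schauder degree is $\frac1{n!}\prod_{i=1}^n(i-\chi(\Omega))$, where $\chi(\Omega)$ is the Euler characteristic. In particular, if $\Omega$ is not simply connected, a solution exists for every $\mu\in(0,2)$ and every positive $\Lambda\notin8\pi\mathbb N$.*

To my knowledge, these five theorems are new for (1.1).

**Method and credit.** The main observation is that $W$ satisfies a reverse Hölder inequality with constants depending only on $\mu$, whatever $u$ does far away. This classical property of Riesz potentials replaces (G). A Pohozaev identity replaces the classification of entire solutions.

The small-mass estimate and the bubble selection follow [BM, LS]. Deriving $\sup+\inf$ from a lower bound on the mass follows [EL1, G]. Symmetrized Pohozaev identities appear in [OS], and the exclusion of boundary blow-up by a Pohozaev identity in [RW]. Intervals of masses also occur for local equations with two exponentials [PT].

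## 2. Tools

The *rescaling at $(x_0,\delta)$* is $\tilde u(y)=u(x_0+\delta y)+2\log\delta$. It preserves the form of (1.1), masses and interactions. It satisfies $\tilde W=\delta^{\mu/2}W(x_0+\delta\,\cdot)$ and $\tilde g=\delta^2g(x_0+\delta\,\cdot)$.

Put $\Gamma=-\frac1{2\pi}\log|\cdot|$. Fix $\eta\in C_c^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$.

### Potentials

For any ball $B$ of radius $r$,
$$\int_Bw\le(2r)^\mu\inf_BW,\qquad\text{hence}\qquad\int_Bw\le(2r)^{\mu/2}\Big(\int_Bg\Big)^{1/2}.\tag{2.1}$$
For $1\le p<2/\mu$,
$$\Big(\frac1{|B|}\int_BW^p\Big)^{1/p}\le C(\mu,p)\inf_BW.\tag{2.2}$$
Indeed, by Minkowski's inequality it suffices to check (2.2) for $|\cdot-y|^{-\mu}$. Then both sides are comparable to $(r+\operatorname{dist}(y,B))^{-\mu}$. Taking $p=1$ gives
$$\inf_{B'}W\le C\frac{|B|}{|B'|}\inf_BW\qquad\text{for balls }B'\subset B.\tag{2.3}$$

We use the Brezis–Merle inequality in the following form, which follows from Jensen's inequality. If $F\ge0$ is supported in $\overline B_R$ and $q\int F\le2\pi$, then
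$$\int_{B_R}e^{q\,\Gamma*F}\le C(R).\tag{2.4}$$
Applied on small balls, (2.4) shows that any solution has $w\in L^q_{\rm loc}(\omega)$ for all $q<\infty$. Since $W$ is finite somewhere, $\int w(1+|y|)^{-\mu}<\infty$. Hence $W$ is continuous in $\omega$, $u\in W^{2,q}_{\rm loc}(\omega)\subset C^1(\omega)$ for $q>2$, and $g$ is continuous and positive in $\omega$.

If $|F|\le A(1+|y|)^{-p}$ with $p>2$, then
$$\Big|\Gamma*F(y)+\frac{\int F}{2\pi}\log(1+|y|)\Big|+(1+|y|)\,|\nabla\Gamma*F(y)|\le C_pA,\tag{2.5}$$
and the first term tends to $0$ as $|y|\to\infty$. To see this, split the integrals at $|y-z|=(1+|y|)/2$.

Finally, the mean $\bar u(s)$ of a solution over $\partial B_s$ satisfies
$$\bar u'(s)=-\frac1{2\pi s}\int_{B_s}f.\tag{2.6}$$

**Lemma 6.** *There is $\varepsilon_0=\varepsilon_0(\mu)>0$ with the following property. Let $u$ be a solution with $V\le b$ on $B_r\subset\omega$. Assume either*

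*(i) $\int_{B_r}f\le\varepsilon_0$ and $\int_{B_r}g\le E$, or*

*(ii) $r^2g\le E$ on $B_r$.*

*Then, with $C=C(\mu,b,E)$, on $B_{r/4}$ we have*
$$W\le C\inf_{B_r}W,\qquad r^2g\le C\int_{B_r}g,\qquad r^2e^u\le C\Big(\int_{B_r}g\Big)^{1/(2\lambda)}.\tag{2.7}$$
*Moreover,*
$$\sup_{B_{r/8}}r^2g\le C\Big(\inf_{B_{r/8}}r^2g\Big)^{1/9}.\tag{2.8}$$

*Proof.* Rescale to $r=1$. Put $W_*=\inf_{B_1}W$ and
$$P(x)=\frac1{2\pi}\int_{B_1}\log\frac2{|x-y|}\,f(y)\,dy,$$
which is nonnegative on $B_1$. There $e^{\lambda(u-P)}$ is subharmonic and at most $w$. Hence
$$w\le Ce^{\lambda P}\int_{B_1}w\quad\text{on }B_{3/4}.$$
Since $W_*\int_{B_1}w\le\int_{B_1}g\le C$, we get $f\le C(W/W_*)e^{\lambda P}$ on $B_{3/4}$.

In case (i), if $\varepsilon_0$ is small, (2.2), (2.4) and Hölder's inequality bound $f$ in $L^s(B_{3/4})$ for some $s>1$. In case (ii), $f$ is bounded. In both cases $P\le C$ on $B_{1/2}$, so $w\le C\int_{B_1}w\le CW_*$ there.

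Let $x\in B_{1/4}$. The contribution of $B_{1/2}$ to $W(x)$ is at most $CW_*$. So is the rest, because $|x'-y|\le6|x-y|$ for $x'\in B_1$ and $y\notin B_{1/2}$. With (2.1), this proves (2.7).

On $B_{1/4}$, the function $\log g$ is bounded above and differs by $O(1)$ from the harmonic function $\lambda(u-P)+\log W_*$. Harnack's inequality gives (2.8). ∎

### Decay away from bubbles

Since $\lambda>1/2$, we may fix $m_*\in(4\pi/\lambda,8\pi)$.

**Lemma 7.** *Let $u$ be a solution, let $x^1,\dots,x^N\in\mathbb R^2$, and put $d=\min_j|\cdot-x^j|$. Let $x$ satisfy $s:=d(x)=|x-x^1|$. Assume $V\le b$ and $d^2g\le E$ on $B_{2s}(x^1)\subset\omega$. Assume also that, for some $t\le s/2$,*
$$\int_{B_t(x^1)}g\le E,\qquad\int_{B_t(x^1)}f\ge m_* .$$
*Then $s^2g(x)\le C(t/s)^\gamma$, where $\gamma=\gamma(\mu,N)\in(0,1)$ and $C=C(\mu,b,E,N)$.*

*Proof.* Take $x^1=0$. Choose $s'\in[s/2,s]$ with $d\ge s/(4N)$ on $\partial B_{s'}$. This is possible because the other $N-1$ points exclude a set of radii of length less than $s/2$. On the segment from $x$ to $s'x/s$ we have $d\ge s/2$.

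So Lemma 6(ii) applies to all balls of radius $s/(8N)$ centred on this circle or segment. Chaining (2.8) gives $\theta=\theta(N)>0$ with
$$s^2g(x)\le C\Big(\min_{\partial B_{s'}}s^2g\Big)^\theta .$$
By (2.7) and (2.3), on $\partial B_{s'}$ we have $W\le C\inf_{B_{2s}}W\le C\inf_{B_t}W$. By (2.6),
$$\min_{\partial B_{s'}}u\le\bar u(t)-\frac{m_*}{2\pi}\log\frac{s'}t .$$
Superharmonicity and Jensen's inequality give $e^{\lambda\bar u(t)}\inf_{B_t}W\le|B_t|^{-1}\int_{B_t}g\le Ct^{-2}$. Therefore
$$\min_{\partial B_{s'}}s^2g\le C(t/s)^{\lambda m_*/(2\pi)-2},$$
and the exponent is positive. ∎

### Pohozaev identities

For a compactly supported Lipschitz vector field $X$, define the bounded function
$$J_X(x,y)=\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}.$$
For $F\in L^1\cap L^\infty$, symmetrization in $x,y$ gives
$$\int F\,X\cdot(\nabla\Gamma*F)=-\frac1{4\pi}\iint J_X\,F(x)F(y).\tag{2.9}$$
If $\operatorname{supp}X\subset\omega$, then
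$$\lambda\int g\,X\cdot\nabla u=-\int g\operatorname{div}X+2(1-\lambda)\iint J_X\,d\Pi .\tag{2.10}$$
Indeed, the left side equals $\int WX\cdot\nabla w$. Replace the kernel by $(|x-y|^2+\epsilon^2)^{-\mu/2}$, integrate by parts, symmetrize, and use $\mu/2=2(1-\lambda)$. Dominated convergence applies as $\epsilon\to0$, because $J_X=0$ unless $x$ or $y$ lies in $\operatorname{supp}X$.

If $\Omega$ is smooth and bounded and $u\in C^1(\overline\Omega)$, the same proof works for any Lipschitz $X$ on $\overline\Omega$. One then adds $\int_{\partial\Omega}g\,X\cdot\mathbf n$ to the right side, where $\mathbf n$ is the outer normal.

### Bubbles

Call a sequence of solutions *normalized* if its members solve (1.1) on balls $B_{R_k}$ with $R_k\to\infty$, if $g_k(0)=1$ and $g_k\le4$ on $B_{R_k}$, and if $V_k$ tends locally uniformly to a constant $V_0>0$.

We use the standard *point selection*. Suppose $\overline B_{r_k}(z_k)\subset\omega$ and $r_k^2g_k(z_k)\to\infty$. Let $x_k$ maximize $(r_k-|x-z_k|)^2g_k(x)$ on this ball, and put $\delta_k=g_k(x_k)^{-1/2}$. Then $g_k(x_k)\ge g_k(z_k)$. The rescalings at $(x_k,\delta_k)$ satisfy $\tilde g_k(0)=1$ and $\tilde g_k\le4$ on $B_{R_k}$, where $R_k=(r_k-|x_k-z_k|)/(2\delta_k)\to\infty$.

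**Lemma 8.** *Let $u_k$ be normalized, with $\sup_R\limsup_k\int_{B_R}g_k<\infty$. Along a subsequence, $u_k-u_k(0)\to v$ in $C^1_{\rm loc}(\mathbb R^2)$, $w_k(0)^2\to\sigma\in[0,\infty)$, and*
$$f_k\to F=V_0\big(I_\mu[\sigma e^{\lambda v}]+\tau\big)e^{\lambda v}$$
*locally uniformly, with a constant $\tau\ge0$. Moreover $\nabla v=\nabla\Gamma*F$. The numbers $\beta=\int F$ and $\ell=V_0\int\tau e^{\lambda v}$ satisfy*
$$\beta-\ell=V_0\lim_{R\to\infty}\lim_k\Pi_k(B_R,B_R),\qquad\beta(\beta-8\pi)=8\pi\kappa\ell .\tag{2.11}$$
*In particular, $8\pi\le\beta\le8\pi/\lambda$.*

*Proof.* By Lemma 6(ii), $u_k(0)\le C$, and $W_k$ is comparable to $W_k(0)$ on each fixed ball. Put $v_k=u_k-u_k(0)$. Then $e^{\lambda v_k}=g_kW_k(0)/W_k$ and $\Delta v_k$ are locally bounded, and $v_k(0)=0$. Harnack's inequality and elliptic estimates give the convergence of $v_k$.

We have $g_k=\hat W_ke^{\lambda v_k}$, where $\hat W_k=w_k(0)^2I_\mu[e^{\lambda v_k}\chi_{\Omega_k}]$ and $\hat W_k(0)=1$. The contribution of $B_R$ to $\hat W_k$ converges to $I_\mu[\sigma e^{\lambda v}\chi_{B_R}]$. For $|y|\le R/2$, the contribution of $B_R^c$ differs from its value at $0$ by $O(|y|/R)$. Letting $k\to\infty$ and then $R\to\infty$ gives
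$$\hat W_k\to\hat W=I_\mu[\sigma e^{\lambda v}]+\tau,\qquad\tau=1-I_\mu[\sigma e^{\lambda v}](0)\ge0 .$$
This proves the convergence of $f_k$. The first identity in (2.11) follows by monotone convergence.

Since $\hat W\ge c(1+|y|)^{-\mu}$ and $\hat We^{\lambda v}\le4$, we have $v\le C\log(2+|y|)$. The potential
$$P(y)=\frac1{2\pi}\int\log\frac{1+|z|}{|y-z|}\,F(z)\,dz$$
is at least $-\frac\beta{2\pi}\log(1+|y|)$. So the harmonic function $v-P$ is at most $C\log(2+|y|)$, and is therefore constant.

Identity (2.10) holds for the limit, with $g=F/V_0$ and $d\Pi=\sigma e^{\lambda v(x)+\lambda v(y)}|x-y|^{-\mu}dx\,dy$. The proof is the same, since the constant $\tau$ contributes only to the divergence term. Use $X=y\,\eta(y/R)$ in (2.9) and (2.10), and let $R\to\infty$. Dominated convergence gives
$$-\frac{\lambda\beta^2}{4\pi}=-2\beta+2(1-\lambda)(\beta-\ell).$$
This is the second identity in (2.11). The bounds on $\beta$ follow from $\beta>0$, $0\le\ell\le\beta$ and $1+\kappa=1/\lambda$. ∎

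## 3. Proof of Theorem 1

Pass to a subsequence with $f_k\rightharpoonup\nu$. The set $S=\{a:\nu(\{a\})\ge\varepsilon_0\}$ is locally finite. By Lemma 6(i), $g_k$ and $u_k$ are locally bounded above in $\omega\setminus S$. If $S=\emptyset$, then $\Delta u_k$ is locally bounded, and Harnack's inequality gives (I).

Otherwise fix $a\in S$; a diagonal argument handles all such points. By (E), $\varepsilon_0\le\nu(\{a\})\le CV(a)$, so $V(a)>0$. Take $\rho$ such that $\overline B_{4\rho}(a)\subset\omega$ meets $S$ only at $a$.

**Selection of bubbles.** Let $x_k^1$ maximize $g_k$ on $\overline B_{4\rho}(a)$, and put $\delta_k^1=g_k(x_k^1)^{-1/2}$. Then $\delta_k^1\to0$, $x_k^1\to a$, and the rescaled sequence is normalized.

Suppose $n$ bubbles have been chosen, and put $d_k=\min_{j\le n}|\cdot-x_k^j|$. Suppose that, along a subsequence, $d_k(z_k)^2g_k(z_k)\to\infty$ for some $z_k\in\overline B_{4\rho}(a)$. Then $z_k\to a$. Point selection with $r_k=d_k(z_k)/2$ gives a normalized rescaling at some $(x_k^{n+1},\delta_k^{n+1})$, with
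$$d_k(x_k^{n+1})^2g_k(x_k^{n+1})\to\infty .$$
This says that $|x_k^{n+1}-x_k^j|/\delta_k^{n+1}\to\infty$ for $j\le n$. It also forces $|x_k^{n+1}-x_k^j|/\delta_k^j\to\infty$, because $d_k^2g_k\le4R^2$ on $B_{R\delta_k^j}(x_k^j)$ for fixed $R$ and large $k$.

By Lemma 8, each bubble has mass at least $8\pi$. The bubbles occupy asymptotically disjoint balls, so the process stops at some $N$. Then $d_k^2g_k\le C$ on $B_{4\rho}(a)$. Let $\beta_j,\ell_j,\sigma_j$ be the numbers given by Lemma 8.

**Decay.** Choose $R_0$ such that each $B_{R_0\delta_k^j}(x_k^j)$ carries $f_k$-mass at least $m_*$ for large $k$. Let $x\in B_\rho(a)$, and let $x_k^j$ be a nearest centre. If $|x-x_k^j|\ge2R_0\delta_k^j$, apply Lemma 7 with $t=R_0\delta_k^j$. Otherwise $g_k(x)\le4(\delta_k^j)^{-2}$. This proves (1.2), and with it (a).

In particular, $g_k\to0$ in $B_\rho(a)\setminus\{a\}$. By (2.8), $g_k\to0$ locally uniformly on the connected set $\omega\setminus S$. By (2.7), $u_k\to-\infty$ there. This proves (II).

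**Masses.** Put $D=B_\rho(a)$ and $D_j=B_{R\delta_k^j}(x_k^j)$. By (1.2), the integral of $g_k$ over $D\setminus\bigcup_jD_j$ is $O(R^{-\gamma})$. Hence $\alpha_a=\sum_j\beta_j$ and, for large $k$,
$$\Pi_k(D,D)=\sum_{i,j}\Pi_k(D_i,D_j)+O(R^{-\gamma}).$$
For $i\ne j$, (2.1) gives
$$\Pi_k(D_i,D_j)\le C_R\frac{(\delta_k^i\delta_k^j)^{\mu/2}}{|x_k^i-x_k^j|^\mu}\to0 .$$
So $V(a)\Pi_k(D,D)\to\sum_j(\beta_j-\ell_j)$ by (2.11). Since $V(a)\Pi_k(D,\mathbb R^2)\to\alpha_a$, the limit $\ell_a$ exists and equals $\sum_j\ell_j$. Summing the second identity in (2.11) proves (b).

**Bounded tails.** Assume (T). For $r<\rho/2$,
$$\Pi_k(D,D^c)\le\int_{D\setminus B_r(a)}g_k+C_\rho\int_{B_r(a)}w_k\le o(1)+C_\rho r^{\mu/2}.$$
Thus $\ell_a=0$, so every $\ell_j=0$ and every $\beta_j=8\pi$. Since $\beta_j>\ell_j$, we have $\sigma_j>0$. This means that $u_k(x_k^j)+2\log\delta_k^j$ converges, which proves (c). ∎

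## 4. The $\sup+\inf$ inequality and simple blow-up

We need a quantitative form of (2.11).

**Lemma 9.** *Let $r\ge2$, $R=r^4$ and $\gamma\in(0,1)$. Let $u$ be a solution with $g(0)=1$, and with $V\le b$ and $g\le E(1+|y|)^{-2-\gamma}$ on $B_R\subset\omega$. Then $m=\int_{B_r}f$ satisfies*
$$m(m-8\pi)=8\pi\kappa V(0)\,\Pi(B_r,B_r^c)+O\big(r^{-\gamma}+\operatorname{osc}_{B_R}V\big),$$
*with a constant depending only on $\mu,b,E,\gamma$.*

*Proof.* Put $P=\Gamma*(f\chi_{B_R})$ and $H=u-u(0)-P$. By (2.5), $|P|\le C\log R$ and $|y||\nabla P|\le C$ on $B_R$. By (2.7) and (2.3), $W(0)\le CR^2\inf_{B_R}W$. Hence
$$e^{\lambda(u-u(0))}=gW(0)/W\le CR^2\quad\text{on }B_R .$$
So the harmonic function $H$ satisfies $H\le C\log R$ on $B_R$ and $H(0)\ge-C$. It follows that $|\nabla H|\le CR^{-1}\log R$ on $B_{R/2}$.

Take $X=y\,\eta(y/r^2)$. Then $|X||\nabla H|\le C/r$ and $|X||\nabla u|\le C$. Since $\int_{B_R\setminus B_r}g\le Cr^{-\gamma}$, (2.9) gives
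$$\int f\,X\cdot\nabla u=-\frac{m^2}{4\pi}+O(r^{-\gamma}).$$
The function $J_X$ is bounded independently of $r$. It equals $1$ on $B_r\times B_r$ and vanishes when both points lie outside $B_{2r^2}$. It is $O(1/r)$ when one point lies in $B_r$ and the other outside $B_{2r^2}$. All remaining pairs have a point in $B_{2r^2}\setminus B_r$, so they have $\Pi$-measure $O(r^{-\gamma})$. Thus (2.10) gives
$$\int g\,X\cdot\nabla u=-2\int_{B_r}g-2\kappa\,\Pi(B_r,B_r^c)+O(r^{-\gamma}).$$
Multiply by $V(0)$ and compare the two formulas. Replacing $V(0)g$ by $f$ costs $O(\operatorname{osc}_{B_R}V)$. ∎

### Proof of Theorem 3

**The inequality.** Suppose $u_k$ violates (1.4) with $C=k$. Then $M_k=u_k(z_k)\to\infty$ for some $z_k\in K$. Fix $\rho\le1$ with $B_{3\rho}(z)\subset\omega$ for all $z\in K$.

Put $r_k=Ae^{-M_k/2}$. If $r_k^2g_k\le1$ on $B_{r_k}(z_k)$, then (2.7) gives $A^2\le C$. So, for a fixed large $A$, there is $z_k'\in B_{r_k}(z_k)$ with $g_k(z_k')\ge A^{-2}e^{M_k}$. Point selection on $B_\rho(z_k')$ gives, along a subsequence, normalized rescalings $\tilde u_k$ at $(x_k,\delta_k)$ with
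$$\delta_k\le Ae^{-M_k/2}.$$
They solve the equation on $B_{\rho/\delta_k}$, and $\tilde u_k(0)\le C$ by (2.7).

Put $m_k(s)=\int_{B_s}\tilde f_k$ and $\epsilon_k=\varpi(\delta_k^{1/2})$. Let $\gamma=\gamma(\mu,1)$ be as in Lemma 7. We claim that, along a subsequence,
$$m_k(s)\ge8\pi-C(s^{-\gamma/8}+\epsilon_k)\qquad\text{for }1\le s\le\rho/\delta_k.\tag{4.1}$$
This is clear if $m_k(R)\ge8\pi$ along a subsequence for some fixed $R$. Otherwise Lemma 8 applies, because $V_k\ge b_0$. We can then fix $R_0\ge2$ with $m_k(R_0)\ge\max\{m_*,8\pi-\varepsilon_0\}$ for large $k$.

Let $4R_0^4\le s\le\delta_k^{-1/2}$, and suppose $m_k(s)<8\pi$. Then $B_s\setminus B_{R_0}$ carries mass at most $\varepsilon_0$. Apply Lemma 6(i) on $B_{|y|/2}(y)$ for $2R_0\le|y|\le s/2$, and use $\tilde g_k\le4$ on $B_{2R_0}$. This gives $|y|^2\tilde g_k\le C$ on $B_{s/2}$. By Lemma 7, $\tilde g_k\le C(1+|y|)^{-2-\gamma}$ on $B_{s/4}$.

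Now apply Lemma 9 with $r^4=s/4$. The interaction term is nonnegative and $m_k(r)\ge m_*$, so
$$m_k(s)\ge m_k(r)\ge8\pi-C(s^{-\gamma/4}+\epsilon_k).$$
The resulting bound on $m_k(s)$ is trivial if $m_k(s)\ge8\pi$. Smaller $s$ are absorbed in $C$. For $s\ge\delta_k^{-1/2}$, use the monotonicity of $m_k$ and $\delta_k\le1/s$. This proves (4.1).

Integrating (2.6) for $\tilde u_k$ now yields
$$\inf_\omega u_k+2\log\delta_k\le C-(4-C\epsilon_k)\log(1/\delta_k).$$
Since $\epsilon_k\to0$ and $\log(1/\delta_k)\ge M_k/2-C$, we get $\inf_\omega u_k\le C-(1-C\epsilon_k)M_k$. By concavity, $\epsilon_k\le C\varpi(e^{-M_k/4})$. This contradicts the choice of $u_k$ and proves (1.4).

If $\varpi(t)=O(1/|\log t|)$, the right side of (1.4) is bounded. If $M<0$, then $M+\inf_\omega u<0$. So the logarithmic condition is sufficient.

**Necessity.** Translating, and adding a constant to $u$, we may assume $0\in K$ and $b_0<1<b$. This only multiplies $\varpi$ by a constant. Take $\Omega=\mathbb R^2$. For a suitable constant $c_\mu$, the function
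$$U_0(y)=-2\log(1+|y|^2)+c_\mu$$
solves (1.1) in $\mathbb R^2$ with $V=1$; see [G, Appendix].

Fix $p\in(2,4\lambda)$. For small $\epsilon>0$ put $u^0=(1-\epsilon)U_0$, with associated $w^0,W^0,g^0$. Then $|w^0-e^{\lambda U_0}|\le C\epsilon(1+|y|)^{-p}$, and hence $|g^0+\Delta u^0|\le C\epsilon(1+|y|)^{-p}$. Choose $c=1+O(\epsilon)$ with $\int(cg^0+\Delta u^0)=0$. By (2.5), $\psi=\Gamma*(cg^0+\Delta u^0)$ satisfies $\|\psi\|_{C^1(\mathbb R^2)}\le C\epsilon$.

The function $u=u^0+\psi$ satisfies $-\Delta u=cg^0$. So it solves (1.1) with $V=ce^{-\lambda\psi}W^0/W$. We have
$$|\nabla w^0|\le Cw^0,\qquad|w-w^0|+|\nabla(w-w^0)|\le C\epsilon w^0 .$$
By convolution, the same bounds hold for $W^0$ and $W$. Hence $\|V-1\|_{C^1(\mathbb R^2)}\le C\epsilon$.

Take $\epsilon=c_0\varpi(\delta)$ and $u_\delta(x)=u(x/\delta)-2\log\delta$. If $c_0$ is small, concavity gives
$$|V(x/\delta)-V(y/\delta)|\le C\epsilon\min\{1,|x-y|/\delta\}\le\varpi(|x-y|).$$
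So $u_\delta$ belongs to the class for small $\delta$. For fixed $x\in\omega\setminus\{0\}$,
$$u_\delta(0)+u_\delta(x)=4c_0\varpi(\delta)|\log\delta|+O(1).$$
Thus the logarithmic condition is necessary. ∎

### Proof of Theorem 4

Take $a=0$ and write $\alpha=\alpha_a$. Put $F_k=f_k\chi_{B_\rho}$ and $u_k=\Gamma*F_k+H_k$. The potentials $\Gamma*F_k$ are uniformly bounded on compact subsets of $\overline B_\rho\setminus\{0\}$. By the maximum principle, $\operatorname{osc}_{B_\rho}H_k\le C$. Hence $|\nabla H_k|\le C$ on $B_{\rho/2}$.

Let $X=x\,\eta(4x/\rho)$. By (2.9), $\int f_kX\cdot\nabla u_k\to-\alpha^2/(4\pi)$.

Now apply (2.10) to $V_kX$. The divergence term tends to $-2\alpha$. For small $r$, we have $J_{V_kX}\ge-Cr$ when one point lies in $B_r$ and the other in $B_r\cup B_\rho^c$. All other pairs with $J_{V_kX}\ne0$ have a point in $B_\rho\setminus B_r$, so their $\Pi_k$-measure tends to $0$. Thus $\liminf_k\iint J_{V_kX}\,d\Pi_k\ge0$.

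It follows that $\alpha\le8\pi/\lambda<16\pi$. Since $\alpha\ge8\pi N$, we get $N=1$.

Assume (T). The oscillation of $u_k$ is bounded on each $\overline B_\rho\setminus B_r$, so we may shrink $\rho$ until (1.2) holds. Apply Lemma 9 to the rescaling at $(x_k,\delta_k)$, with $r=\delta_k^{-1/8}$. The oscillation of the coefficient is $O(\delta_k^{1/2})$. By (1.2), (T) and (2.1), the interaction is at most
$$\int_{B_\rho\setminus B_{r\delta_k}(x_k)}g_k+C\int_{B_{r\delta_k}(x_k)}w_k\le C\big(r^{-\gamma}+(r\delta_k)^{\mu/2}\big).$$
Hence $\int F_k=8\pi+O(\delta_k^{\gamma'})$ for some $\gamma'>0$. By (2.5) and the bound on $\operatorname{osc}H_k$,
$$u_k(x)-u_k(x_k)=-4\log\big(1+|x-x_k|/\delta_k\big)+O(1)\quad\text{in }B_\rho .$$
Theorem 1(c) completes the proof. ∎

## 5. Proof of Theorem 2

Let $\phi(y)=(|y|-1)^3$ for $1<|y|<2$, and $\phi=0$ elsewhere. Then $Q=I_\mu\phi$ is radial, positive and Lipschitz on $\overline B_1$.

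### One bubble with $V\equiv1$

Let $\beta=8\pi(1+\kappa\theta)$ with $0<\theta<1$. For radial $v\in C(\overline B_1)$, put $z=e^{\lambda v}\chi_{B_1}$ and
$$\mathcal F(v)=(1-\theta)\frac{zI_\mu z}{\int zI_\mu z}+\theta\frac{Qz}{\int Qz}.$$
Consider radial solutions of
$$-\Delta v=t\mathcal F(v)\ \text{ in }B_1,\qquad v=0\ \text{ on }\partial B_1,\qquad t\ge0.\tag{5.1}$$

Multiply by $x\cdot\nabla v$ and integrate. Since $v'(1)=-t/(2\pi)$, the left side gives $-t^2/(4\pi)$. The boundary version of (2.10) and an integration by parts give
$$\lambda\int(zI_\mu z)\,x\cdot\nabla v\ge-2\int zI_\mu z,\qquad\lambda\int Qz\,x\cdot\nabla v\ge-C\int Qz .$$
So $t\le t_0$ for some constant $t_0>0$.

Hence the continuous compact map $2t_0(-\Delta)^{-1}\mathcal F$ on radial continuous functions has no fixed point. By Schaefer's fixed point theorem, (5.1) has solutions $(t_k,v_k)$ with $0<t_k\le t_0$ and $\|v_k\|_\infty\to\infty$.

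Put $u_k=v_k+c_k$ on $\overline B_1$ and $e^{\lambda u_k}=A_k\phi$ on $B_2\setminus\overline B_1$, where
$$e^{2\lambda c_k}\int z_kI_\mu z_k=(1-\theta)t_k,\qquad A_ke^{\lambda c_k}\int Qz_k=\theta t_k .$$
Then $u_k$ solves (1.1) with $V\equiv1$, and
$$\int_{B_1}g_k=t_k,\qquad\Pi_k(B_1,B_1^c)=\theta t_k .$$

Both $z_k$ and $I_\mu z_k$ are radially nonincreasing, and $Q$ is comparable to $1$. So $g_k(x)\le Cg_k(x')$ whenever $|x'|\le|x|<1$. In particular, $|x|^2g_k\le C$.

Apply Theorem 1. Alternative (I) would bound $g_k$ on all of $B_1$, and hence bound $v_k$. So (II) holds with $S=\{0\}$, and $g_k\to0$ uniformly on each $B_1\setminus B_r$. Therefore $\alpha_0=\lim t_k$ and $\ell_0=\theta\alpha_0$. Theorem 4 gives $N=1$, and (1.3) then gives $\alpha_0=\beta$.

Since $0<\ell_0<\beta$, both $\sigma$ and $\tau$ in Lemma 8 are positive. In particular, $u_k(x_k^1)\to\infty$. This proves (a) for $8\pi<\alpha<8\pi/\lambda$. The endpoints follow by a diagonal argument.

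Because $\sigma>0$, the rescaled $u_k$ converge to a function $U$ with
$$-\Delta U=F=\big(I_\mu[e^{\lambda U}]+\tau'\big)e^{\lambda U}\ \text{ in }\mathbb R^2,\qquad\int F=\beta,\qquad\tau'=\tau/\sqrt\sigma.$$
By Lemma 8, (1.2) and (2.5),
$$U(y)=-\frac\beta{2\pi}\log|y|+\text{const}+o(1)\quad\text{as }|y|\to\infty.\tag{5.2}$$
So $e^{\lambda U}$ and $F$ are $O((1+|y|)^{-p})$, where $p=\lambda\beta/(2\pi)>2$. For $\beta=8\pi$, the same properties hold with $U=U_0$ and $\tau'=0$.

### Several bubbles

Let $\beta=\alpha/N\in[8\pi,8\pi/\lambda)$, with $U$ as above. Identify $\mathbb R^2$ with $\mathbb C$. Fix $s\in(0,1/4)$, and put
$$\zeta=e^{2\pi i/N},\qquad D=\{x\in B_1:|\arg x|\le\pi/N\},\qquad D_\delta=(D-s)/\delta .$$
On $\overline B_1$ define
$$u^0(x)=\sum_{j=0}^{N-1}U\Big(\frac{\zeta^jx-s}\delta\Big)-\sum_{j=1}^{N-1}U\Big(\frac{\zeta^js-s}\delta\Big)-2\log\delta.\tag{5.3}$$
If $\tau'>0$, put $e^{\lambda u^0}=\tau'\delta^{-\mu/2}\phi/Q(s)$ on $B_2\setminus\overline B_1$. If $\tau'=0$, either take $\Omega=B_1$ or put $e^{\lambda u^0}=\phi$ there. In all cases $u^0$ is invariant under rotation by $\zeta$.

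By (5.2), $u^0(s+\delta y)+2\log\delta-U(y)$ is uniformly bounded on $D_\delta$ and tends to $0$ locally uniformly as $\delta\to0$. Consider the contributions to $\delta^{\mu/2}W^0(s+\delta y)$. Each is uniformly bounded on $D_\delta$, and each converges locally uniformly:

* that of $D$ tends to $I_\mu[e^{\lambda U}](y)$, by dominated convergence;
* those of the other sectors tend to $0$, because $I_\mu[(1+|\cdot|)^{-p}]$ vanishes at infinity;
* that of $B_1^c$ tends to $\tau'$.

So $G_\delta(y)=\delta^2g^0(s+\delta y)\chi_{D_\delta}(y)$ is at most $C(1+|y|)^{-p}$ and tends to $F$ locally uniformly. Choose $c_\delta\to1$ with $c_\delta\int G_\delta=\beta$. For $2<p'<p$,
$$\sup_y\,(1+|y|)^{p'}|c_\delta G_\delta-F|\to0 .$$
By (2.5), $\psi_\delta=\Gamma*(c_\delta G_\delta-F)\to0$ uniformly on $\mathbb R^2$.

Define $u$ by replacing $U$ with $U+\psi_\delta$ in the first sum of (5.3), leaving everything else unchanged. Then $-\Delta u=c_\delta g^0$ in $B_1$, and $\|u-u^0\|_\infty\to0$. So $u$ solves (1.1) with
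$$V=c_\delta g^0/g\to1\quad\text{in }C(\overline B_1).$$
We have $\int_{B_1}f=N\beta$. As $\delta\to0$,
$$f\rightharpoonup\beta\sum_j\boldsymbol\delta_{\zeta^js},\qquad u(s)\to\infty,\qquad\int_{B_1}e^u\to N\int e^U .$$
By (5.2), the limiting oscillation on $\partial B_{1/2}$ is bounded independently of $s$ and $\beta$.

Let $s\to0$, with $\delta\to0$ sufficiently fast. This proves (b) for $\alpha<8\pi N/\lambda$. A further diagonal argument gives the upper endpoint. ∎

## 6. Proof of Theorem 5

Put $z=e^{\lambda v}\chi_\Omega$. For $t\in[0,1]$ consider
$$-\Delta v=f=f'+f'':=t\Lambda\frac{hzI_\mu z}{\int_\Omega hzI_\mu z}+(1-t)\Lambda\frac{e^v}{\int_\Omega e^v},\qquad v|_{\partial\Omega}=0.\tag{6.1}$$
This is a compact homotopy in $C(\overline\Omega)$. At $t=0$ it is the classical Dirichlet mean field equation. Chen and Lin [CL2] proved that its degree is $\frac1{n!}\prod_{i=1}^n(i-\chi(\Omega))$ for $8\pi n<\Lambda<8\pi(n+1)$. It therefore suffices to bound the solutions of (6.1) uniformly in $t$.

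Write $f''=c''e^v$ and $f'=hg$, where $g=Ww$, $w=c'z$ and $W=I_\mu w$. Since $v\ge0$, the constants $c',c''\ge0$ are bounded. Also $\int g\le C$, so $\int w\le C$ by (2.1).

Suppose $\|v_k\|_\infty\to\infty$. Pass to a subsequence along which $f_k'$ and $f_k''$ converge as measures on $\overline\Omega$. Let $\nu$ be the limit of $f_k$. Let $S$ be the finite set of atoms of $\nu$ with mass at least $\varepsilon_1$, where $\varepsilon_1=\varepsilon_1(\mu)$ is small.

The Green function of $\Omega$ satisfies $0\le G\le\Gamma(x-y)+C$ and $|\nabla_xG|\le C/|x-y|$. Near any point of $\overline\Omega\setminus S$, (2.4) therefore bounds $e^{v_k}$ in $L^q$ for some $q>\max\{2,2/(2-\mu)\}$. On smaller neighbourhoods we obtain in turn that $W_k$ is bounded, that $f_k$ is bounded in $L^q$, and that $v_k$ and $\nabla v_k$ are bounded. In particular, $S\ne\emptyset$.

**No point of $S$ lies on the boundary.** Suppose $a\in S\cap\partial\Omega$. Take $X=\eta((x-a)/r_0)\,\mathbf n(a)$. Choose $r_0$ so small that $\operatorname{supp}X$ meets $S$ only at $a$, and $\mathbf n\cdot\mathbf n(a)\ge\frac12$ on $\partial\Omega\cap\operatorname{supp}X$.

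Apply the boundary version of (2.10) to $hX$, and integrate $f_k''X\cdot\nabla v_k=X\cdot\nabla f_k''$ by parts. The boundary terms are nonnegative, so $\int f_kX\cdot\nabla v_k\ge-C$. On the other hand, Rellich's identity reads
$$\int_\Omega f_kX\cdot\nabla v_k=-\frac12\int_{\partial\Omega}(\partial_{\mathbf n}v_k)^2X\cdot\mathbf n+\int_\Omega\Big(\partial_iX_j\,\partial_iv_k\,\partial_jv_k-\frac12|\nabla v_k|^2\operatorname{div}X\Big).$$
The last integral is bounded, because $\nabla X$ vanishes near $S$. So $\partial_{\mathbf n}v_k$ is bounded in $L^2(\partial\Omega\cap B_{r_0}(a))$.

For $r<r_0$, let $H_r$ be harmonic in $\Omega$, with smooth boundary values in $[0,1]$ that are supported in $B_r(a)$ and equal $1$ at $a$. Then
$$\nu(\{a\})\le\lim_k\int_\Omega f_kH_r=-\lim_k\int_{\partial\Omega}H_r\,\partial_{\mathbf n}v_k\le Cr^{1/2}.$$
For small $r$ this is a contradiction.

**Each point of $S$ has mass $8\pi$.** Let $0\in S$, and split its mass as $\alpha=\alpha'+\alpha''$ according to (6.1). Take $X=x\,\eta(x/r)$. In the limits below, first $k\to\infty$ and then $r\to0$.

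The mass in $B_{2r}\setminus B_{r^3}$ tends to $0$. By (2.1),
$$\Pi_k(B_{r^3},B_{2r}^c)\le Cr^{-\mu}r^{3\mu/2}\to0 .$$
Hence $h(0)\Pi_k(B_{r^3},B_{r^3})\to\alpha'$.

The functions $J_X$ and $J_{hX}$ are uniformly bounded, and vanish when both points lie outside $B_{2r}$. On $B_{r^3}\times B_{r^3}$ they equal $1$ and $h(0)+O(r)$ respectively. On $B_{r^3}\times B_{2r}^c$ both are $O(r)$. Also, $\nabla(v_k-\Gamma*f_k)$ is bounded near $0$. So (2.9), (2.10) and an integration by parts give
$$\int f_kX\cdot\nabla v_k\to-\frac{\alpha^2}{4\pi},\qquad\int f_k'X\cdot\nabla v_k\to-2\alpha',\qquad\int f_k''X\cdot\nabla v_k\to-2\alpha''.$$
Therefore $\alpha=8\pi$.

**There is no other mass.** For $a\in S$ we have $\liminf_kv_k\ge8\pi G(\cdot,a)$. Since $4\lambda>2$, Fatou's lemma gives $\int e^{\lambda v_k}\to\infty$ and $\int e^{v_k}\to\infty$. Because $\int w_k$ and $\int f_k''$ are bounded, $c_k'$ and $c_k''$ tend to $0$. Thus $f_k\to0$ locally uniformly in $\overline\Omega\setminus S$.

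We conclude that $\Lambda=8\pi\,\#S$, contrary to assumption. ∎
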